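\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\Zn}{\mathbb{Z}/n\mathbb{Z}}
\newcommand{\tw}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\tpr}{\widetilde{\mathrm{pr}}}

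\title[The Grassmannian geometric crystal by linear algebra]{The affine geometric crystal on the Grassmannian\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frieden proved that $\Gr(k,n)\times\Cx$ carries a decorated geometric crystal of type $A_{n-1}^{(1)}$ whose tropicalization is the union of the Kirillov--Reshetikhin crystals $B^{n-k,L}$. We give a short proof by elementary linear algebra. The Gelfand--Tsetlin coordinates of a point determine a grid of vectors through a linear recurrence. Subtracting this grid from that of the cyclically shifted point, and reading off one coefficient, gives the birational form of promotion. Summing the resulting identity along rows and columns gives the decoration. We use no Pl\"ucker relations, path enumeration, loop groups or cluster structures.
\end{abstract}

\maketitle

\section{Introduction}

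The crystal operators on semistandard tableaux become piecewise-linear maps when tableaux are encoded by Gelfand--Tsetlin patterns. Geometric crystals, introduced by Berenstein and Kazhdan \cite{BKI,BKII} and carried over to Kac--Moody types by Nakashima \cite{Nak}, account for such formulas as tropicalizations of birational maps. A further rational function, the decoration, supplies the inequalities that cut a finite crystal out of a lattice.

In type $A_{n-1}^{(1)}$, the tableaux of shape $r\times L$ form the Kirillov--Reshetikhin crystal $B^{r,L}$. The main theorem of Frieden's paper \cite{F} says that a decorated geometric crystal on $\Gr(k,n)\times\Cx$ tropicalizes to $\bigsqcup_{L\ge0}B^{n-k,L}$, with a twisted cyclic shift becoming promotion. It comprises the geometric crystal axioms \cite[Theorem 3.8]{F}, the Gelfand--Tsetlin chart \cite[Proposition 4.3]{F}, and the tropicalization in that chart \cite[Proposition 5.3, Theorems 5.4 and 5.7]{F}. We reprove all of this, for all $0<k<n$, as Theorem \ref{thm_axioms}, Proposition \ref{prop_chart} and Theorem \ref{thm_main}.

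The original proof uses three sets of tools. The axioms come from a unipotent crystal in a loop group. The chart and the decoration are computed with the Lindstr\"om lemma and a tableau formula for Pl\"ucker coordinates. Promotion is identified by an induction using Pl\"ucker relations, with six separate boundary cases.

Here we work with the rows of a matrix representing a point of the Grassmannian. The chart builds these rows by a linear recurrence, and our main observation is that one should keep the intermediate vectors $w_{a,b}$. Each of them has a known leading term with respect to two flags. If $w'_{a,b}$ are the corresponding vectors for the shifted point, then one leading term cancels in $w'_{a,b}-w_{a,b-1}$. Computing the next coefficient gives identity \eqref{eq_toggle}, which is birational promotion, boundary included. The formula for the decoration follows from that identity by telescoping. The remaining axioms are checked directly on the rows. The only result we quote without proof is Shimozono's combinatorial description of $B^{r,L}$ (Proposition \ref{prop_KR}), which is also the starting point of \cite{F}. We do not treat the additional results of \cite{F} on unipotent crystals and on the two involutive symmetries.

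Several parts of the theorem have other proofs. Birational promotion and rowmotion were studied by Einstein and Propp \cite{EP}. Their periodicity on a rectangle was proved by Grinberg and Roby \cite{GR1} with Pl\"ucker relations, by Musiker and Roby \cite{MuR} with nonintersecting paths, and by Johnson and Liu \cite{JL} with the octahedron recurrence; see \cite{GR3} for a recent survey. A noncommutative proof \cite{GR2} uses path sums in place of determinants. None of these papers treats the crystal. The Laurent expansion of the decoration is known in mirror symmetry from work of Marsh and Rietsch \cite{MR}. Shen and Weng \cite{SW} obtain both this expansion and the tropicalization of the shift from a cluster structure. Misra and Nakashima \cite{MN} construct an affine geometric crystal by lattice paths. Okado \cite{O} has recently extended the decorated construction to other cominuscule cases, referring to \cite{F,MN} in type $A$.

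We keep Frieden's definitions, and his strategy of moving every statement to the node $i=1$ by the shift. Our recurrence is his planar network read one vertex at a time. Twisted periodic configurations of vectors are a familiar model for the Grassmannian (see, e.g., \cite{SW}), and the reduction of the Serre relation to $3\times3$ matrices follows \cite{BKI}. Deriving a nonlinear recurrence from compatible linear ones is the standard Lax pair method; Noumi and Yamada \cite{NY} applied matrix equations of this kind to tableaux.

\subsection*{Outline}
In \S\ref{sec_combo} we describe promotion and the node $1$ in Gelfand--Tsetlin coordinates. In \S\ref{sec_geom} we define the geometric crystal and check the axioms not involving the decoration. In \S\ref{sec_param} we introduce the vectors $w_{a,b}$ and invert the chart. In \S\ref{sec_trop} we compute the shift and the decoration, and tropicalize.

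\subsection*{Notation}
Fix $0<k<n$ and put $r=n-k$. We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. Our array position $(a,b)$ is the position $(a,a+b-1)$ of \cite{F}.

\section{Crystal combinatorics}
\label{sec_combo}

\subsection{Rectangular tableaux}

Let $B^{r,L}$ be the set of semistandard tableaux with $r$ rows of length $L\ge0$ and entries in $[n]$. Let $\tw\gamma_i(T)$ be the number of $i$'s in $T$, with $i$ read modulo $n$.

For $i\in[n-1]$, read the letters $i$ and $i+1$ of $T$ from left to right in each row, bottom row first, and repeatedly cancel adjacent pairs $(i+1)\,i$. The surviving word is $i^{\tw\vp_i(T)}(i+1)^{\tw\ve_i(T)}$, which defines $\tw\vp_i$ and $\tw\ve_i$. The operator $\tw e_i$ changes the first surviving $i+1$ to $i$, and $\tw f_i$ changes the last surviving $i$ to $i+1$. Each is undefined if there is no such letter.

Call an entry $j$ or $j+1$ \emph{free} if its column does not contain both letters. The Bender--Knuth involution $\tw\sigma_j$ replaces the free entries $j^x(j+1)^y$ of each row by $j^y(j+1)^x$. \emph{Promotion} is $\tpr=\tw\sigma_1\circ\cdots\circ\tw\sigma_{n-1}$. Since $\tw\sigma_j$ exchanges $\tw\gamma_j$ and $\tw\gamma_{j+1}$, we have $\tw\gamma_{i+1}\circ\tpr=\tw\gamma_i$.

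\begin{prop}[{Shimozono \cite[\S3.3]{Shim}}]
\label{prop_KR}
The Kirillov--Reshetikhin crystal on $B^{r,L}$ is given at the nodes $i\in[n-1]$ by the rule above, and for $0\le i\le n-2$ it satisfies
\[
\tw\vp_{i+1}\circ\tpr=\tw\vp_i,\quad
\tw\ve_{i+1}\circ\tpr=\tw\ve_i,\quad
\tw e_{i+1}\circ\tpr=\tpr\circ\tw e_i,\quad
\tw f_{i+1}\circ\tpr=\tpr\circ\tw f_i.
\]
\end{prop}

As in \cite{F}, the case $i=0$ may be taken as the definition of the affine maps. The other cases express the classical fact that jeu de taquin commutes with crystal operators.

\subsection{Piecewise-linear translation}

Set
\[
R=[r]\times[k],\qquad \wh R=R\cup\{(0,k),(r+1,1)\}.
\]
For $p=(a,b)$ and $q$ in $\wh R$, write $p\lessdot q$ if $q$ is $(a-1,b)$ or $(a,b+1)$. These are the covers of a poset with maximum $(0,k)$ and minimum $(r+1,1)$. Let
\[
\tw\bT=\{B\in\bbZ^{\wh R} : B_{r+1,1}=0\},
\]
and call $B\in\tw\bT$ an \emph{$r$-rectangle} if $B_p\le B_q$ whenever $p\lessdot q$.

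Row $a$ of a tableau in $B^{r,L}$ has its entries in $[a,a+k]$. For $(a,b)\in R$, let $B_{a,b}$ count those that are at most $a+b-1$, and put $B_{0,k}=L$. Strict increase down columns amounts to $B_{a+1,b}\le B_{a,b}$. So this identifies $\bigsqcup_{L\ge0}B^{r,L}$ with the set of $r$-rectangles.

\begin{conv}
\label{conv}
In a sum, minimum or maximum, a term containing an array entry indexed outside $\wh R$ is omitted. In particular, a fraction containing such an entry counts as $0$.
\end{conv}

The element $(1,1)$ covers only $(2,1)$. It is covered only by $(1,2)$ if $k\ge2$, and only by $(0,1)$ if $k=1$. We denote these lower and upper neighbors by the subscripts $-$ and $+$.

\begin{lem}
\label{lem_PL}
Let $B$ be an $r$-rectangle.
\begin{enumerate}
\item We have $\tw\gamma_1=B_{1,1}$, $\tw\vp_1=B_{1,1}-B_-$ and $\tw\ve_1=B_+-B_{1,1}$. The operator $\tw e_1$ (resp.\ $\tw f_1$) adds $1$ (resp.\ $-1$) to $B_{1,1}$, and is defined exactly when the result is an $r$-rectangle.
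\item \textup{(Kirillov--Berenstein \cite{KB})} The rectangle $B'=\tpr(B)$ has $B'_{0,k}=B_{0,k}$, and for $(a,b)\in R$,
\begin{equation}
\label{eq_PL}
B'_{a,b}=\min(B_{a-1,b},B'_{a,b+1})+\max(B_{a,b-1},B'_{a+1,b})-B_{a,b}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The letters $1$ and $2$ form the word $2^{B_-}1^{B_{1,1}}2^{B_+-B_{1,1}}$, which gives (1).

The involution $\tw\sigma_j$ changes only the $B_{a,b}$ with $a+b-1=j$. For such $p=(a,b)\in R$, the free entries of row $a$ fill the columns $l+1,\dots,m$, where $l=\max_{q\lessdot p}B_q$ and $m=\min_{p\lessdot q}B_q$. Hence $B_p$ becomes $l+m-B_p$. When $\tw\sigma_j$ is applied during promotion, the entries at $(a+1,b)$ and $(a,b+1)$ already have their final values, and those at $(a-1,b)$ and $(a,b-1)$ still have their initial ones. This gives (2).
\end{proof}

\section{Geometric crystals}
\label{sec_geom}

\subsection{Definitions}

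\begin{defn}
A \emph{decorated geometric crystal} of type $A_{n-1}^{(1)}$ is an irreducible variety with nonzero rational functions $f,\gamma_i,\vp_i,\ve_i$ and rational $\Cx$-actions $e_i$ (so $e_i^1=\Id$ and $e_i^ce_i^d=e_i^{cd}$), indexed by $i\in\Zn$, such that:
\begin{enumerate}
\item[(G1)] $\ve_i=\vp_i\gamma_i/\gamma_{i+1}$.
\item[(G2)] $e_i^c$ multiplies $\gamma_i$ and $\ve_i$ by $c$, divides $\gamma_{i+1}$ and $\vp_i$ by $c$, and fixes the other $\gamma_j$.
\item[(G3)] If $n\ge3$, then $e_i^ce_{i+1}^{cd}e_i^d=e_{i+1}^de_i^{cd}e_{i+1}^c$, and $e_i^ce_j^d=e_j^de_i^c$ for $j\ne i,i\pm1$.
\item[(G4)] $f\circ e_i^c=f+(c-1)/\vp_i+(c^{-1}-1)/\ve_i$.
\end{enumerate}
\end{defn}

Let $\bbX=\Gr(k,n)\times\Cx$. Given $(M,t)\in\bbX$, choose an $n\times k$ matrix with column span $M$. Extend its rows $v_1,\dots,v_n\in\bbC^k$ to a sequence $(v_j)_{j\in\bbZ}$ by
\[
v_{j-n}=(-1)^{k-1}t\,v_j .
\]
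This sequence is determined up to $\GL_k$. Write $V[i,j]$ for the span of $v_i,\dots,v_j$, which is $0$ if $j<i$. The sign is chosen so that
\begin{equation}
\label{eq_wrap}
\det(v_{j_1},v_{j_2},\dots,v_{j_k})=t\det(v_{j_2},\dots,v_{j_k},v_{j_1+n}).
\end{equation}

\begin{defn}
\label{defn_maps}
Put $D_i=\det(v_{i-k+1},\dots,v_i)$, and define
\begin{align*}
\gamma_i&=t\,\frac{D_i}{D_{i-1}}, &
\vp_i&=\frac{\det(v_{i-k+1},\dots,v_{i-1},v_{i+1})}{D_i},\\
\ve_i&=\frac{\vp_i\gamma_i}{\gamma_{i+1}}, &
\theta_i&=\frac{\det(v_i,v_{i+2},\dots,v_{i+k})}{D_{i+k}}.
\end{align*}
These rational functions on $\bbX$ depend only on $i$ modulo $n$. Set $f=\theta_1+\dots+\theta_n$. Let $x_i(s)$ replace $v_j$ by $v_j+sv_{j+1}$ for every $j\equiv i\pmod n$, and set
\[
e_i^c=x_i\big((c-1)/\vp_i\big).
\]
The \emph{twisted cyclic shift} $\PR$ replaces $v_j$ by $v_{j-1}$ for all $j$. Both $e_i^c$ and $\PR$ fix $t$.
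\end{defn}

Moving all indices into $[n]$ by \eqref{eq_wrap} turns these formulas into the Pl\"ucker coordinate formulas of \cite[Definitions 3.7 and 3.9]{F}. In terms of matrix units, $x_i(s)$ multiplies $M$ on the left by $\Id+sE_{i,i+1}$ if $i\in[n-1]$, and by $\Id+(-1)^{k-1}t^{-1}sE_{n,1}$ if $i=0$. Directly from the definitions, $\PR^n=\Id$ on $\bbX$, and
\begin{equation}
\label{eq_cyclic}
F_{i+1}\circ\PR=F_i\quad(F=\gamma,\vp,\ve,\theta),\qquad
e_{i+1}^c\circ\PR=\PR\circ e_i^c,\qquad f\circ\PR=f.
\end{equation}

\begin{thm}[Frieden]
\label{thm_axioms}
Definition \ref{defn_maps} makes $\bbX$ a decorated geometric crystal of type $A_{n-1}^{(1)}$.
\end{thm}

Axiom (G4) will be read off from the formula for $f$ in \S\ref{sec_dec}. We check the rest now.

\subsection{The actions and the Serre relations}
\label{sec_serre}

We work at a generic point. Axiom (G1) holds by definition. The function $\vp_i$ is characterized by
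\begin{equation}
\label{eq_phi}
v_{i+1}\equiv\vp_iv_i\pmod{H_i},\qquad H_i=V[i-k+1,i-1].
\end{equation}
If $m\not\equiv i\pmod n$, then $x_i(s)$ acts unitriangularly on each list $(v_l,\dots,v_m)$, so it preserves $V[l,m]$ and $D_m$. In particular, $e_i^c$ fixes $H_i$ and $v_{i+1}$, and by \eqref{eq_phi} it multiplies $v_i$ by $c$ modulo $H_i$. So it multiplies $D_i$ by $c$ and divides $\vp_i$ by $c$, and (G2) follows. It is an action because $x_i(s)x_i(s')=x_i(s+s')$ and $(c-1)d+(d-1)=cd-1$.

If $j\ne i,i\pm1$ in $\Zn$, then $x_i(s)$ fixes $v_j$, $v_{j+1}$ and $H_j$, hence also $\vp_j$. Likewise $x_j(s')$ fixes $\vp_i$. Since $x_i(s)$ and $x_j(s')$ commute, so do $e_i^c$ and $e_j^d$.

For the remaining relation, let $n\ge3$. By \eqref{eq_cyclic} we may take $i=1$. Both $e_1$ and $e_2$ preserve $H_1$ and its subspace $H=V[3-k,0]$. Expanding $v_3$ in the bases $v_{2-k},\dots,v_1$ and $v_{3-k},\dots,v_2$ defines scalars $y$ and $z$ with
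\[
v_3\equiv yv_1\pmod{H_1},\qquad \vp_2v_2\equiv v_3+zv_1\pmod H
\]
(so $z=0$ if $k=1$). Reducing the second congruence modulo $H_1$ gives $\vp_1\vp_2=y+z$.

Now $e_1^c$ fixes $v_2,v_3$ and adds a multiple of $v_2$ to $v_1$, multiplying it by $c$ modulo $H_1$. Similarly, $e_2^c$ fixes $v_1,v_3$ and adds $(c-1)v_3/\vp_2$ to $v_2$. Therefore
\[
e_1^c:(\vp_1,y,z)\mapsto(\vp_1/c,\,y/c,\,z),\qquad
e_2^c:(\vp_2,y,z)\mapsto(\vp_2/c,\,y,\,z/c).
\]
Put $Y=cy+z$ and $Z=y+dz$. Using $\vp_1\vp_2=y+z$ at each stage, we find that $\vp_2$ has the value $Z/\vp_1$ after $e_1^d$, and that $\vp_1$ has the value $\vp_1Y/Z$ after $e_2^{cd}e_1^d$. This gives the first line below, and the symmetry $(1,y,c)\leftrightarrow(2,z,d)$ gives the second:
\begin{align*}
e_1^ce_2^{cd}e_1^d&=x_1\Big(\frac{(c-1)Z}{\vp_1Y}\Big)\,x_2\Big(\frac{(cd-1)\vp_1}{Z}\Big)\,x_1\Big(\frac{d-1}{\vp_1}\Big),\\
e_2^de_1^{cd}e_2^c&=x_2\Big(\frac{(d-1)Y}{\vp_2Z}\Big)\,x_1\Big(\frac{(cd-1)\vp_2}{Y}\Big)\,x_2\Big(\frac{c-1}{\vp_2}\Big).
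\end{align*}
Since $(c-1)Z+(d-1)Y=(cd-1)\vp_1\vp_2$, both matrix products equal
\[
\Id+(cd-1)\Big(\frac{\vp_2}{Y}E_{1,2}+\frac{\vp_1}{Z}E_{2,3}+\frac{c-1}{Y}E_{1,3}\Big).
\]
This proves (G3).

\section{Parametrization}
\label{sec_param}

\subsection{The Gelfand--Tsetlin chart}

Let $\bT=\{X\in(\Cx)^{\wh R}:X_{r+1,1}=1\}$, and write $t=X_{0,k}$. For $a\in[r]$, let $\Phi_a$ be the $n\times n$ matrix that agrees with the identity outside the block with rows and columns $[a,a+k]$. This block is lower bidiagonal, with $1$'s on the subdiagonal and with diagonal
\[
X_{a,1},\quad X_{a,2}/X_{a,1},\quad\dots,\quad X_{a,k}/X_{a,k-1},\quad t/X_{a,k}.
\]
The \emph{Gelfand--Tsetlin parametrization} $\Theta:\bT\to\bbX$ of \cite[\S4.1]{F} sends $X$ to $(M,t)$, where $M$ is spanned by the first $k$ columns of $\Phi_r\cdots\Phi_1$.

For $a\in[0,r+1]$ and $b\in[0,k]$, put
\[
\Delta_{a,b}=\det(v_a,\dots,v_{a+b-1},\,v_{r+b+1},\dots,v_n).
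\]
Then $\Delta_{a,0}=\Delta_{r+1,b}=D_n$. Let $\bbU\subset\bbX$ be the open set where $\Delta_{a,b}\ne0$ for all $a\ge1$ and all $b$.

\begin{prop}[Frieden]
\label{prop_chart}
The map $\Theta$ is an isomorphism from $\bT$ onto $\bbU$, with inverse given by
\begin{equation}
\label{eq_inverse}
X_{a,b}=\Delta_{a,b}/\Delta_{a+1,b-1}\qquad((a,b)\in R).
\end{equation}
\end{prop}

The proof rests on two lemmas, which will also compute the shift.

\subsection{A grid of vectors}

Fix $X\in\bT$, and represent $\Theta(X)$ by the first $k$ columns of $\Phi_r\cdots\Phi_1$. For $a\in[r+1]$, the first $k$ columns of the partial product $\Phi_{a-1}\cdots\Phi_1$ have rows of the form
\[
v_1,\dots,v_{a-1},\ w_{a,1},\dots,w_{a,k},\ 0,\dots,0.
\]
This defines vectors $w_{a,b}\in\bbC^k$. The $w_{1,b}$ are the standard basis, and $w_{r+1,b}=v_{r+b}$. Multiplication by $\Phi_a$, for $a\in[r]$, gives
\begin{equation}
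\label{eq_rec}
v_a=X_{a,1}w_{a,1},\qquad
w_{a+1,b}-w_{a,b}=\frac{X_{a,b+1}}{X_{a,b}}\,w_{a,b+1}.
\end{equation}
We set $w_{a,0}=w_{a,k+1}=0$. By Convention \ref{conv}, the second equation then holds for all $b\in[0,k]$.

\begin{lem}
\label{lem_lead}
For $a\in[r+1]$ and $b\in[k]$,
\begin{align}
w_{a,b}&\in\frac{(-1)^{b-1}}{X_{a,b}}\,v_a+V[a+1,a+b-1],\label{eq_left}\\
w_{a,b}&\in v_{r+b}+V[r+b+1,n].\label{eq_right}
\end{align}
\end{lem}

\begin{proof}
Both statements hold for $a=r+1$, where $w_{a,b}=v_{r+b}$ and $1/X_{a,b}$ means $\delta_{b,1}$. For $a\le r$, \eqref{eq_left} follows by induction on $b$: start from $w_{a,1}=v_a/X_{a,1}$ and solve \eqref{eq_rec} for $w_{a,b+1}$. Solving \eqref{eq_rec} for $w_{a,b}$ instead gives \eqref{eq_right} by descending induction on $a+b$.
\end{proof}

\begin{lem}
\label{lem_cramer}
Let $a\in[0,r]$ and $b\in[k]$. If a vector $u$ lies in both
\[
(-1)^{b-1}\alpha\,v_a+V[a+1,a+b-1]\qquad\text{and}\qquad\beta\,v_{r+b}+V[r+b+1,n],
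\]
then $\alpha\,\Delta_{a,b}=\beta\,\Delta_{a+1,b-1}$.
\end{lem}

\begin{proof}
Both sides equal $\det(v_{a+1},\dots,v_{a+b-1},\,u,\,v_{r+b+1},\dots,v_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_chart}]
By \eqref{eq_right}, $V[r+1,n]$ contains the standard basis, so $D_n\ne0$. The two lemmas give $\Delta_{a,b}=X_{a,b}\Delta_{a+1,b-1}$ for $(a,b)\in R$. By induction on $b$, these determinants are nonzero. Thus $\Theta$ maps into $\bbU$, and the morphism $\Psi:\bbU\to\bT$ defined by \eqref{eq_inverse} and $X_{0,k}=t$ satisfies $\Psi\circ\Theta=\Id$.

Both varieties are irreducible of dimension $rk+1$, so the injective map $\Theta$ has dense image. The morphism $\Theta\circ\Psi$ is the identity on that image, and hence on $\bbU$.
\end{proof}

From now on we use $X$ as coordinates on $\bbX$.

\begin{cor}
\label{cor_node1}
We have $\gamma_1=X_{1,1}$, $\vp_1=X_-/X_{1,1}$ and $\ve_1=X_{1,1}/X_+$. The map $e_1^c$ multiplies $X_{1,1}$ by $c$ and fixes the other coordinates.
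\end{cor}

\begin{proof}
Normalize $D_n=1$. By \eqref{eq_wrap}, $D_b=t^{k-b}\Delta_{1,b}$ for $b\in[0,k]$, and the numerator of $\vp_1$ is $t^{k-1}\Delta_{2,1}=t^{k-1}X_-$. Hence \eqref{eq_inverse} gives
\[
D_0=t^k,\qquad D_1=t^{k-1}X_{1,1},\qquad D_2=t^{k-2}X_+X_-.
\]
(For $k=1$, the last equation holds because $D_2=\Delta_{2,1}$ and $X_+=t$.) The three formulas follow.

Among the $\Delta_{a,b}$ with $a\ge1$, only $\Delta_{1,1}=t^{1-k}D_1$ involves $v_1$ without $v_2$. So $e_1^c$ changes only this one, and multiplies it by $c$ by \S\ref{sec_serre}. In \eqref{eq_inverse} it occurs only as the numerator of $X_{1,1}$.
\end{proof}

\section{Tropicalization}
\label{sec_trop}

\subsection{The shift in coordinates}

Everything that remains follows from one identity. Its proof, which uses only \S\ref{sec_param}, is in \S\ref{sec_proof}.

\begin{thm}
\label{thm_toggle}
Suppose $X,X'\in\bT$ and $\PR(\Theta(X))=\Theta(X')$. Then for all $(a,b)\in R$, with Convention \ref{conv},
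\begin{equation}
\label{eq_toggle}
\frac{X_{a,b}}{X_{a,b-1}}+\frac{X_{a,b}}{X'_{a+1,b}}
=\frac{X_{a-1,b}}{X'_{a,b}}+\frac{X'_{a,b+1}}{X'_{a,b}}.
\end{equation}
\end{thm}

By Proposition \ref{prop_chart}, such an $X'$ exists for all $X$ in a dense open subset of $\bT$.

\begin{ex}
For $k=r=2$, solving the four equations in turn gives
\[
X'_{2,2}=\frac{X_{1,2}X_{2,1}}{X_{2,2}},\quad
X'_{2,1}=\frac{X_{1,1}}{X_{2,1}}+\frac{X_{1,2}}{X_{2,2}},\quad
\frac{t}{X'_{1,2}}=\frac{X_{1,2}}{X_{1,1}}+\frac{X_{2,2}}{X_{2,1}},\quad
X'_{1,1}=\frac{t}{X_{2,2}}.
\]
The two sums appearing here are the summands $\theta_1$ and $\theta_3$ of the decoration, as the next proof shows.
\end{ex}

\subsection{The decoration}
\label{sec_dec}

\begin{prop}
\label{prop_dec}
We have $f=\sum_{p\lessdot q}X_q/X_p$, where the sum is over the covers of $\wh R$.
\end{prop}

This sum is a known invariant of birational rowmotion (see \cite{GR2}). We split it into $n$ parts which the shift permutes cyclically.

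\begin{proof}
The sum equals $\rho_0+\dots+\rho_{n-1}$, where
\[
\rho_a=\sum_{b=1}^k\frac{X_{a,b}}{X_{a+1,b}}\quad(0\le a\le r),\qquad
\rho_{r+b}=\sum_{a=1}^r\frac{X_{a,b+1}}{X_{a,b}}\quad(0<b<k).
\]
In particular $\rho_0=t/X_{1,k}$ and $\rho_r=X_{r,1}$. Put $\rho_n=\rho_0$ and $\rho'_i=\rho_i\circ\PR$.

Sum \eqref{eq_toggle} over $a\in[r]$. The terms mixing $X$ and $X'$ cancel, except for $\delta_{b,1}\rho_r$ on the left and $\delta_{b,k}\rho'_n$ on the right. We get $\rho_{r+b-1}=\rho'_{r+b}$ for $b\in[k]$. Next, multiply \eqref{eq_toggle} by $X'_{a,b}/X_{a,b}$ to obtain
\[
\frac{X'_{a,b}}{X_{a,b-1}}+\frac{X'_{a,b}}{X'_{a+1,b}}
=\frac{X_{a-1,b}}{X_{a,b}}+\frac{X'_{a,b+1}}{X_{a,b}},
\]
and sum over $b\in[k]$. The mixed terms cancel, leaving $\rho'_a=\rho_{a-1}$ for $a\in[r]$.

Thus $\rho_{i+1}\circ\PR=\rho_i$ for all $i\in\Zn$. The $\theta_i$ obey the same rule, and $\theta_r=\Delta_{r,1}/D_n=X_{r,1}=\rho_r$. Hence $\theta_i=\rho_i$ for all $i$.
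\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_axioms}]
By Proposition \ref{prop_dec} and Corollary \ref{cor_node1}, the only terms of $f$ changed by $e_1^c$ are $X_{1,1}/X_-=1/\vp_1$ and $X_+/X_{1,1}=1/\ve_1$. They are multiplied by $c$ and $c^{-1}$, respectively. This is (G4) for $i=1$, and \eqref{eq_cyclic} gives it for all $i$.
\end{proof}

\subsection{Recovering the crystals}

A rational function is \emph{subtraction-free} if it is a ratio of nonzero polynomials with nonnegative integer coefficients. Its \emph{tropicalization} $\wh F$ is obtained by replacing $(+,\times,\div)$ with $(\min,+,-)$ and positive constants with $0$. If we substitute into $F$ real Laurent series with positive leading coefficients and orders $m_1,m_2,\dots$, we get another such series, of order $\wh F(m_1,m_2,\dots)$. So $\wh F$ does not depend on the chosen expression, and tropicalization respects composition (cf.\ \cite[\S2.1]{BFZ}).

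We tropicalize maps componentwise in the coordinates $X$, replacing $X\in\bT$ by $B\in\tw\bT$. The tropicalization of $(c,X)\mapsto e_i^c(X)$ is written $\wh e_i(m,B)$.

\begin{thm}[Frieden]
\label{thm_main}
The maps $f$, $\PR^{\pm1}$, $\gamma_i$, $\vp_i$, $\ve_i$ and $e_i$ are subtraction-free. A point $B\in\tw\bT$ is an $r$-rectangle if and only if $\wh f(B)\ge0$. For every $r$-rectangle $B$ and every $i\in\Zn$:
\begin{enumerate}
\item $\wh{\PR}(B)=\tpr(B)$;
\item $\wh\gamma_i(B)=\tw\gamma_i(B)$, $\wh\vp_i(B)=-\tw\vp_i(B)$ and $\wh\ve_i(B)=-\tw\ve_i(B)$;
\item $\tw e_i(B)$ equals $\wh e_i(1,B)$ if $\wh f(\wh e_i(1,B))\ge0$, and is undefined otherwise;
\item $\tw f_i(B)$ equals $\wh e_i(-1,B)$ if $\wh f(\wh e_i(-1,B))\ge0$, and is undefined otherwise.
\end{enumerate}
Thus $\bbX$ tropicalizes to $\bigsqcup_{L\ge0}B^{n-k,L}$.
\end{thm}

\begin{proof}
Proposition \ref{prop_dec} gives $\wh f(B)=\min_{p\lessdot q}(B_q-B_p)$, which proves the claims about $f$. Rewrite \eqref{eq_toggle} as
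\[
X'_{a,b}=\frac1{X_{a,b}}\cdot\frac{X_{a-1,b}+X'_{a,b+1}}{1/X_{a,b-1}+1/X'_{a+1,b}}.
\]
Neither sum is empty, since each element of $R$ has an upper and a lower neighbor in $\wh R$. This formula computes $X'$ in decreasing order of $a+b$, and it tropicalizes to \eqref{eq_PL}. Hence $\PR$ is subtraction-free and (1) holds.

The inverse $\PR^{-1}=\PR^{n-1}$ is then subtraction-free too. So are $\gamma_i,\vp_i,\ve_i$ and $e_i$, by Corollary \ref{cor_node1} and \eqref{eq_cyclic}. For $i=1$, statements (2)--(4) follow by comparing Corollary \ref{cor_node1} with Lemma \ref{lem_PL}(1).

Finally, let $0\le i\le n-2$. By (1), Proposition \ref{prop_KR} and the tropicalization of \eqref{eq_cyclic}, statements (2)--(4) hold for $(i,B)$ if and only if they hold for $(i+1,\tpr(B))$. Since $\tpr$ permutes the $r$-rectangles, they hold for every $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_toggle}}
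\label{sec_proof}

Let $v_j$ and $w_{a,b}$ be the vectors attached to $X$ in \S\ref{sec_param}, and let $v'_j$ and $w'_{a,b}$ be those attached to $X'$. After applying one element of $\GL_k$ to all the primed vectors, we may assume that $v'_j=v_{j-1}$. This does not affect \eqref{eq_rec} or Lemma \ref{lem_lead}.

Fix $b\in[k]$. For $u\in\bbC^k$, let $\lambda(u)$ be the coefficient of $v_{r+b}$ when $u$ is written in the basis $v_{r+1},\dots,v_n$. For $a\in[r+1]$, set
\[
u_a=w'_{a,b}-w_{a,b-1}.
\]
Applying \eqref{eq_left} to both terms gives
\[
u_a\in\frac{(-1)^{b-1}}{X'_{a,b}}\,v_{a-1}+V[a,a+b-2].
\]
Moreover $u_a\in V[r+b,n]$. Indeed, for $b=1$ this is the whole space, and for $b\ge2$ both terms lie in $v_{r+b-1}+V[r+b,n]$ by \eqref{eq_right}. Lemma \ref{lem_cramer} at $(a-1,b)$ therefore gives
\begin{equation}
\label{eq_lambda}
\lambda(u_a)=\frac1{X'_{a,b}}\cdot\frac{\Delta_{a-1,b}}{\Delta_{a,b-1}}=\frac{X_{a-1,b}}{X'_{a,b}}.
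\end{equation}
For $a\ge2$, the last equality is \eqref{eq_inverse}. For $a=1$, it holds because $\Delta_{0,k}=t\Delta_{1,k-1}$ by \eqref{eq_wrap}, while for $b<k$ the determinant $\Delta_{0,b}$ has the proportional rows $v_0$ and $v_n$.

On the other hand, for $a\in[r]$ the recurrence \eqref{eq_rec} gives
\[
u_{a+1}-u_a=\frac{X'_{a,b+1}}{X'_{a,b}}\,w'_{a,b+1}-\frac{X_{a,b}}{X_{a,b-1}}\,w_{a,b}.
\]
By \eqref{eq_right}, we have $\lambda(w_{a,b})=1$, and $\lambda(w'_{a,b+1})=1$ if $b<k$. (If $b=k$, the first term is absent.) Applying $\lambda$ and using \eqref{eq_lambda}, we obtain
\[
\frac{X_{a,b}}{X'_{a+1,b}}-\frac{X_{a-1,b}}{X'_{a,b}}
=\frac{X'_{a,b+1}}{X'_{a,b}}-\frac{X_{a,b}}{X_{a,b-1}},
\]
which is \eqref{eq_toggle}. \qed

\end{document}
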